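\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\UB}{\mathcal{U}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\hs}{\widehat{\sigma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

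\begin{document}
\title[Optimality of unconditional bases]{Optimality of unconditional bases in Banach spaces, with applications to hyperbolic wavelets in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a change of basis can improve the $m$-term approximation of a class defined by the moduli of its coefficients in an unconditional basis. Our main result says that, in every Banach space, $2m$ terms of the defining basis do as well as $m$ terms of any other unconditional basis, up to twice the product of the unconditionality constants. This removes the Hilbert space and democracy hypotheses from results of Kashin, Donoho, DeVore--Petrova--Temlyakov and Bednorz. The proof rests on a continuous thresholding scheme that works for every unconditional basis and whose Lebesgue constant is best possible. For $p$-convex and $q$-concave bases, $p\le 2\le q$, the scheme is H\"older continuous with exponent $p/q$, uniformly in $m$, and in general no near-best method has a better modulus of continuity. Its hard version attains the best $m$-term error with constant one once it retains $qm/p$ terms.
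\end{abstract}
\maketitle

\section{Introduction and Background}\noindent
Let $\XB=(\xx_i)_{i=1}^\infty$ be a basis of a Banach space $\XX$ over the real or complex field $\FF$. Let $\Sigma_m[\XB]$ be the set of vectors with at most $m$ nonzero coefficients. The best $m$-term errors of a vector $f$ and of a class $F\subset\XX$ are
\[
\sigma_m[\XB](f)=\inf_{g\in\Sigma_m[\XB]}\norm{f-g},\qquad
\sigma_m[\XB](F)=\sup_{f\in F}\sigma_m[\XB](f).
\]
Two questions drive the theory. Given the basis, how should the approximant be chosen? Given the class, how should the basis be chosen?

The classical answer to the first question is to keep the largest coefficients. Konyagin and Temlyakov \cite{KT} proved that this is optimal up to a constant, in which case the basis is called \emph{greedy}, exactly when the basis is unconditional and democratic. Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB} recently made the constant equal to one by renorming, for a large class of bases that includes the Haar system in $L_p$, $1<p<\infty$. Marcos and Ansorena \cite{MA} extended this to all bidemocratic unconditional bases.

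Democracy is a real restriction. The spaces $\ell_p\oplus\ell_q$ and $\ell_p(\ell_q)$, $1\le p\ne q<\infty$, have no greedy basis \cite{EW,Sch}. The tensor product Haar system in $L_p([0,1]^d)$ is not greedy when $d\ge2$ and $p\ne2$ (see \cite{Woj}).

The second question is usually posed for classes that are \emph{solid} relative to an unconditional basis. This means that, along with any vector, the class contains every vector whose coefficients are no larger in modulus. Up to equivalence of norms, the balls of the usual Sobolev, Besov and Triebel--Lizorkin spaces are solid relative to wavelet bases. In Hilbert spaces the answer is known as the principle that unconditional bases are optimal bases.

\begin{theorem}[Donoho \cite{Don}; see also Kashin \cite{Kas}]
Let $\XB$ and $\YB$ be orthonormal bases of a Hilbert space, and let $F$ be bounded and solid relative to $\XB$. If $\sigma_m[\YB](F)=O(m^{-\alpha})$, then $\sigma_m[\XB](F)=O(m^{-\beta})$ for all $\beta<\alpha$.
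\end{theorem}

DeVore, Petrova and Temlyakov \cite{DPT} carried this principle over to classes that are solid relative to a greedy basis of $L_p$. Bednorz \cite{Bed} strengthened their result, for greedy bases of Banach spaces competing against unconditional ones. So democracy has been assumed in the answer to the second question as well.

Our main theorem proves the principle for all unconditional bases of all Banach spaces. It compares individual errors rather than rates of decay. We write $K_u$ for the lattice unconditionality constant.

\begin{theorem}\label{thm:main}
Let $\XB$ and $\YB$ be unconditional bases of a Banach space $\XX$, and let $F\subset\XX$ be solid relative to $\XB$. Then, for $1\le m\le n$,
\[
\sigma_n[\XB](F)\le K_u[\XB]\,K_u[\YB]\,\frac{n+1}{n+1-m}\,\sigma_m[\YB](F).
\]
\end{theorem}

We deduce this from an answer to the first question. For every unconditional basis we construct a \emph{continuous} map $R\colon\XX\to\Sigma_n$ with
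\[
\norm{f-R(f)}\le K_u\,\frac{n+1}{n+1-m}\,\sigma_m(f),\qquad f\in\XX.
\]
For the unit vector basis of $\ell_1$, no continuous map has a smaller constant. Continuity lets us apply the Borsuk--Ulam theorem, as in the theory of nonlinear widths of DeVore, Howard and Micchelli \cite{DHM}. Continuous thresholding was used earlier to compare these widths with $m$-term errors for wavelets \cite{DKLT} and for frames in Hilbert spaces \cite{DNS}. The new point is that it can be done for an arbitrary unconditional basis, if the threshold is allowed to vary with the coordinate.

Cohen, DeVore, Petrova and Wojtaszczyk \cite{CDPW} have argued that nonlinear methods should be quantitatively stable, and not merely continuous. We determine how much stability convexity and concavity guarantee. For a $p$-convex and $q$-concave basis, $p\le2\le q<\infty$, the optimal modulus of continuity is $t^{p/q}$. In particular, some unconditional bases of uniformly convex spaces admit no uniformly Lipschitz near-best approximation with $O(m)$ terms.

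Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:scheme} builds the thresholding scheme. Section~\ref{sec:opt} proves Theorem~\ref{thm:main} and gives applications to nonlinear widths and to classes of mixed smoothness. Section~\ref{sec:mod} finds the optimal modulus of continuity. Section~\ref{sec:iso} returns to the isometric theory, and Section~\ref{sec:open} lists some questions that we leave open.

\section{Preliminaries}\label{sec:prelim}\noindent
All bases below are unconditional, and their normalization plays no role. We write $f_i=\xx_i^*(f)$ for the coefficients of $f$. Inequalities, moduli and powers of vectors are understood coordinatewise. For $\lambda\in B_{\ell_\infty}$ put $M_\lambda f=\sum_i\lambda_if_i\xx_i$. Set $S_A=M_{\chi_A}$ and $K_u[\XB]=\sup\{\norm{M_\lambda}:\lambda\in B_{\ell_\infty}\}$. A class $F$ is solid if and only if it contains the \emph{box}
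\[
Q(f)=\{M_\lambda f:\lambda\in B_{\ell_\infty}\}
\]
of each $f\in F$. We give $B_{\ell_\infty}$ the topology of coordinatewise convergence, which is compact and metrizable. The tails of $M_\lambda f$ are small uniformly in $\lambda$, so the map $(\lambda,f)\mapsto M_\lambda f$ is continuous into $\XX$.

Let $1\le p\le q\le\infty$ with $p<\infty$. We call $\XB$ a \emph{$(p,q)$-basis} if $K_u[\XB]=1$ and, for all $f,g\in\XX$,
\begin{align*}
\norm{(\abs f^p+\abs g^p)^{1/p}}^p&\le\norm f^p+\norm g^p,\\
\norm{(\abs f^q+\abs g^q)^{1/q}}^q&\ge\norm f^q+\norm g^q.
\end{align*}
The second condition is void when $q=\infty$. In other words, the lattice is $p$-convex and $q$-concave with constants one. We use the following standard facts (see \cite[Sections 1.d and 1.f]{LT}).
\begin{itemize}
\item Every unconditional basis is a $(1,\infty)$-basis for the norm $\sup_\lambda\norm{M_\lambda f}$, which lies between $\norm f$ and $K_u\norm f$.
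\item If $\XX$ has type $s$ and cotype $t<\infty$, then every unconditional basis is a $(p,q)$-basis under an equivalent norm, provided that $q>t$ and either $p=1$ or $p<s$.
\item The two inequalities above pass from a family of lattice seminorms to any weighted $\ell_s$-sum of them with $p\le s\le q$. This follows from Minkowski's inequality and its reverse.
\item A space with a $(p,q)$-basis is uniformly convex if $p>1$ and $q<\infty$.
\end{itemize}

Let $\XB$ be a $(p,q)$-basis and let $r\ge0$ be a nonzero vector. A \emph{weight} of $r$ is a sequence
\[
w_i=\norm r^{p-1}\varphi(\xx_i)\,r_i,\qquad i\in\NN,
\]
where $\varphi$ is a real-linear functional of norm one with $\varphi(r)=\norm r$. Clearly $\sum_iw_i=\norm r^p$. Also $w_i\ge0$, because deleting a coordinate does not increase the norm. Sums that involve $w_i$ always run over $\supp(r)$. The next lemma places the norm between a weighted $\ell_p$-norm and a weighted $\ell_q$-norm, both of which agree with it at $r$.

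\begin{lemma}\label{lem:sandwich}
Let $\XB$ be a $(p,q)$-basis and let $w$ be a weight of $r$. Then
\begin{equation}\label{eq:low}
\sum_i w_i\abs{v_i/r_i}^p\le\norm v^p,\qquad v\in\XX.
\end{equation}
If $q<\infty$ and $\supp(v)\subset\supp(r)$, then also
\begin{equation}\label{eq:up}
\norm v^q\le\norm r^{q-p}\sum_i w_i\abs{v_i/r_i}^q.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\supp(v)$ is a finite subset of $\supp(r)$. For small $t\ge0$,
\begin{align*}
\bigl[\varphi\bigl((r^p+t\abs v^p)^{1/p}\bigr)\bigr]^p&\le\norm r^p+t\norm v^p,\\
\bigl[\varphi\bigl((r^q-t\abs v^q)^{1/q}\bigr)\bigr]^q&\le\norm r^q-t\norm v^q.
\end{align*}
Both are equalities at $t=0$. Comparing right derivatives at $0$ gives \eqref{eq:low} and \eqref{eq:up}.
\end{proof}

\section{A thresholding scheme for unconditional bases}\label{sec:scheme}\noindent
Without democracy, the size of a coefficient says little about its effect on the error. We measure that effect by a weight of the residual, and we shrink coefficients until no weight exceeds a given level. This is achieved by a logarithmic penalty. The device comes from the variational proof of Lozanovski\u{\i}'s factorization theorem \cite{Loz,Gil}, which also underlies the entropy map of Odell and Schlumprecht \cite{OS}.

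Fix a $(p,q)$-basis, where $q=\infty$ is allowed. For $f\in\XX$ and $\tau>0$ define
\[
J_{f,\tau}(\rho)=\frac1p\norm{M_\rho f}^p+\tau\sum_{i=1}^\infty\log\frac1{\rho_i}\in[0,\infty],
\qquad\rho\in[0,1]^\NN.
\]

\begin{lemma}\label{lem:min}
The function $J_{f,\tau}$ has a unique minimizer $\rho=\rho(f,\tau)$. It has positive coordinates and depends continuously on $(f,\tau)$. If $f\ne0$, the \emph{residual} $r=M_\rho\abs f$ has a weight $w$ such that
\begin{equation}\label{eq:KKT}
w_i\le\tau\ \text{ for all }i,\qquad w_i=\tau\ \text{ whenever }\rho_i<1.
\end{equation}
\end{lemma}

\begin{proof}
The function is lower semicontinuous on a compact set, finite at $(1,1,\dots)$, and strictly convex where it is finite. So the minimizer exists, is unique, and has no zero coordinate.

Let $(f_k,\tau_k)\to(f,\tau)$, and suppose that $\rho(f_k,\tau_k)\to\bar\rho$ along a subsequence. Along this subsequence,
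\[
J_{f,\tau}(\bar\rho)\le\liminf_kJ_{f_k,\tau_k}(\rho(f_k,\tau_k))\le\lim_kJ_{f_k,\tau_k}(\rho)=J_{f,\tau}(\rho).
\]
Hence $\bar\rho=\rho$, and continuity follows by compactness.

Now let only the first $k$ coordinates of $\rho$ vary. The first-order condition for this finite-dimensional convex problem gives a subgradient $\psi_k$ of $\norm\cdot^p/p$ at $r$ such that
\[
\psi_k(\xx_i)\abs{f_i}\le\tau/\rho_i,\qquad i\le k,
\]
with equality if $\rho_i<1$. The subgradients at $r$ are the functionals $\norm r^{p-1}\varphi$ with $\norm\varphi=1$ and $\varphi(r)=\norm r$, and they form a weak$^*$ compact set. Any cluster point of $(\psi_k)$ gives the required weight.
\end{proof}

We define the \emph{soft thresholding operator} and its support by
\[
T_\tau(f)=f-M_{\rho(f,\tau)}f,\qquad A_\tau(f)=\supp T_\tau(f)=\{i:\rho_i(f,\tau)<1\}.
\]
The last equality holds because $\rho_i=1$ whenever $f_i=0$. The set $A_\tau(f)$ is finite by \eqref{eq:KKT}. In $\ell_p$ the residual is $\min\{\abs f,\tau^{1/p}\}$, so $T_\tau$ is the usual soft thresholding.

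To choose $\tau$ we use the convex relaxation of $\sigma_m$ given by
\[
\hs_m(f)=\min\Bigl\{\norm{M_{(1-\lambda)^{1/p}}f}:\lambda\in[0,1]^\NN,\ \sum_i\lambda_i\le m\Bigr\}.
\]
The minimum is attained by compactness. The function $\hs_m$ is $1$-Lipschitz, satisfies $\hs_m\le\sigma_m$, and vanishes exactly on $\Sigma_m$. Trading extra terms against the value of such a relaxation is a familiar idea in combinatorial optimization (cf.\ \cite{LV}). For $1\le m\le n$ set $R_{m,n}(f)=f$ if $f\in\Sigma_m$, and otherwise set
\[
R_{m,n}(f)=T_\tau(f),\qquad\tau=\frac{\hs_m(f)^p}{n+1-m}.
\]

\begin{theorem}\label{thm:scheme}
Let $\XB$ be a $(p,q)$-basis of $\XX$ and let $1\le m\le n$. Then $R_{m,n}$ is a continuous, odd and positively homogeneous map from $\XX$ into $\Sigma_n$, and
\begin{equation}\label{eq:leb}
\norm{f-R_{m,n}(f)}\le\Bigl(\frac{n+1}{n+1-m}\Bigr)^{1/p}\hs_m(f),\qquad f\in\XX.
\end{equation}
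\end{theorem}

\begin{proof}
Let $f\notin\Sigma_m$. Take $\rho$, $r$ and $w$ from Lemma~\ref{lem:min}, and let $\lambda$ attain $\hs_m(f)$. By \eqref{eq:low},
\begin{equation}\label{eq:budget}
\sum_iw_i(1-\lambda_i)\rho_i^{-p}\le\hs_m(f)^p=(n+1-m)\tau.
\end{equation}
Therefore
\[
\norm r^p=\sum_iw_i\lambda_i+\sum_iw_i(1-\lambda_i)\le m\tau+(n+1-m)\tau=(n+1)\tau,
\]
which is \eqref{eq:leb}. Suppose that $A=A_\tau(f)$ has more than $n$ elements. Then
\[
\sum_{i\in A}w_i(1-\lambda_i)\ge(n+1-m)\tau>0.
\]
Since $\rho_i^{-p}>1$ on $A$, this contradicts \eqref{eq:budget}.

Continuity off the closed set $\Sigma_m$ follows from Lemma~\ref{lem:min}, and continuity at points of $\Sigma_m$ follows from \eqref{eq:leb}. Oddness and homogeneity follow from the identity $J_{cf,\abs c^p\tau}=\abs c^pJ_{f,\tau}$.
\end{proof}

\begin{corollary}\label{cor:scheme}
Let $\YB$ be any unconditional basis of $\XX$ and let $1\le m\le n$. There is a continuous odd map $R\colon\XX\to\Sigma_n[\YB]$ such that
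\[
\norm{f-R(f)}\le K_u[\YB]\,\frac{n+1}{n+1-m}\,\sigma_m[\YB](f),\qquad f\in\XX.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:scheme} with $p=1$ to the norm $\sup_\lambda\norm{M_\lambda f}$.
\end{proof}

The constant in \eqref{eq:leb} is best possible for all $m$, $n$ and $p$. In particular, continuous methods do need extra terms.

\begin{proposition}
Let $R\colon\ell_p\to\Sigma_n$ be continuous, and suppose that $\norm{f-R(f)}\le L\sigma_m(f)$ for all $f$, where $m\le n$. Then $L^p\ge(n+1)/(n+1-m)$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the convex hull of the first $n+1$ unit vectors. For $f\in\Delta$ and $i\le n+1$ put $\gamma_i(f)=f_i\max\{0,\operatorname{Re}R(f)_i\}$. Suppose that $\gamma=(\gamma_i)$ never vanishes. Then $\gamma/\sum_i\gamma_i$ is a continuous self-map of $\Delta$ that sends each face into itself, so it is onto by Brouwer's theorem. But it omits the interior of $\Delta$, because $R(f)\in\Sigma_n$.

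Hence $\gamma(f)=0$ for some $f\in\Delta$, and then $\norm{f-R(f)}\ge\norm f$. On the other hand, $\sigma_m(f)^p\le(1-m/(n+1))\norm f^p$.
\end{proof}

\section{Optimality of unconditional bases}\label{sec:opt}\noindent
We now apply the scheme to the competing basis. The plan is to find, in any box, a point that is a vertex in all but $n$ coordinates and at which the competing approximant is zero.

\begin{lemma}\label{lem:borsuk}
Let $\XB$ be an unconditional basis of $\XX$, let $f\in\XX$, and let $a\colon Q(f)\to\FF^n$ be continuous. There is $g\in Q(f)$ such that
\[
a(g)=a(-g)\qquad\text{and}\qquad\sigma_n[\XB](f)\le K_u[\XB]\norm g.
\]
\end{lemma}

\begin{proof}
Let $\mathbb S$ be a Euclidean unit sphere in the space of polynomials over $\FF$ of degree at most $n$. For $k\in\NN$ and $P\in\mathbb S$ set
\[
\lambda^k_i(P)=\frac{kP(i)}{\max\{1,k\abs{P(i)}\}},\qquad i\in\NN.
\]
The map $P\mapsto M_{\lambda^k(P)}f$ is continuous and odd. The real dimension of $\mathbb S$ is at least that of $\FF^n$. By the Borsuk--Ulam theorem there is $P_k\in\mathbb S$ such that $g_k=M_{\lambda^k(P_k)}f$ satisfies $a(g_k)=a(-g_k)$.

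Pass to a subsequence along which $P_k\to P\in\mathbb S$ and $\lambda^k(P_k)\to\lambda$. Then $g=M_\lambda f$ satisfies $a(g)=a(-g)$. The set $A=\{i:P(i)=0\}$ has at most $n$ elements, and $\abs{\lambda_i}=1$ for $i\notin A$. Hence $f-S_Af=M_\mu g$ with $\mu=\bar\lambda\chi_{\NN\setminus A}$, and the estimate follows.
\end{proof}

\begin{lemma}\label{lem:vander}
Let $\YB$ be a basis of $\XX$ and let $n\in\NN$. There is a bounded linear map $V_n\colon\XX\to\FF^n$ whose kernel meets $\Sigma_n[\YB]$ only at $0$.
\end{lemma}

\begin{proof}
Put $V_n(h)=\sum_jc_j\,\yy_j^*(h)\,(1,j,\dots,j^{n-1})$, where $c_j>0$ and $\sum_jc_jj^{n}\|\yy_j^*\|<\infty$. Any $n$ of the vectors $(1,j,\dots,j^{n-1})$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ and $V_n$ be the maps that Corollary~\ref{cor:scheme} and Lemma~\ref{lem:vander} attach to $\YB$. Given $f\in F$, apply Lemma~\ref{lem:borsuk} to $a=V_n\circ R$. This yields $g\in Q(f)\subset F$. Since $a$ is odd, $a(g)=0$, and so $R(g)=0$. Therefore
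\[
\frac{\sigma_n[\XB](f)}{K_u[\XB]}\le\norm g=\norm{g-R(g)}\le K_u[\YB]\,\frac{n+1}{n+1-m}\,\sigma_m[\YB](F).\qedhere
\]
\end{proof}

\subsection{Nonlinear widths}
The \emph{manifold width} \cite{DHM} of $F\subset\XX$ is
\[
\delta_n(F)=\inf_{a,\Phi}\ \sup_{f\in F}\norm{f-\Phi(a(f))},
\]
where $a\colon F\to\FF^n$ and $\Phi\colon\FF^n\to\XX$ range over all continuous maps. The same tools show that these widths bound $m$-term errors from below in every unconditional basis. For solid classes they also bound them from above.

\begin{theorem}\label{thm:widths}
Let $\XB$ be an unconditional basis of $\XX$, let $F\subset\XX$ be compact, and let $m\in\NN$. Then
\[
\delta_{4m}(F)\le2K_u[\XB]\,\sigma_m[\XB](F).
\]
If $F$ is solid relative to $\XB$, then also $\sigma_m[\XB](F)\le K_u[\XB]\,\delta_m(F)$.
\end{theorem}

\begin{proof}
Take $R$ from Corollary~\ref{cor:scheme} with $n=2m$. The map $V_{4m}$ is one-to-one on $\Sigma_{2m}$, so it is a homeomorphism of the compact set $R(F)$ onto its image. By Dugundji's extension theorem, the inverse extends to a continuous map $\Phi\colon\FF^{4m}\to\XX$. With $a=V_{4m}\circ R$ we have $\Phi\circ a=R$ on $F$, which gives the first inequality.

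For the second, take any $a$, $\Phi$ and $f\in F$, and let $g$ be as in Lemma~\ref{lem:borsuk}. The vectors $g$ and $-g$ have the same approximant, so one of them has error at least $\norm g$.
\end{proof}

\subsection{Hyperbolic wavelets in $L_p$, $1<p<\infty$}
The best-known classes whose natural basis is not democratic are those of dominating mixed smoothness. Let $W^\alpha_s$ be the Sobolev space on $\TT^d$ with mixed smoothness $\alpha\ge0$ and integrability $1<s<\infty$, so that $W^0_s=L_s$. Let $\UB$ be the tensor product of $d$ periodic Meyer wavelet bases, which is an unconditional basis of each $L_s$. Its elements with no constant factor can be indexed by dyadic rectangles $I$ and scaled so that
\begin{equation}\label{eq:LP}
\Bigl\|\sum_Ic_Iu_I\Bigr\|_{W^\alpha_s}\approx\Bigl\|\Bigl(\sum_I\abs I^{-2\alpha}\abs{c_I}^2\chi_I\Bigr)^{1/2}\Bigr\|_{L_s}.
\end{equation}
This is the standard Littlewood--Paley description of these spaces; see \cite{DTU} for background.

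\begin{theorem}\label{thm:mixed}
Let $1<p,s<\infty$ and $\alpha>0$, and let $F$ be the intersection of $L_p(\TT^d)$ with the unit ball of $W_s^\alpha$. There is $c=c(p,s,\alpha,d)>0$ such that every unconditional basis $\YB$ of $L_p(\TT^d)$ satisfies
\[
\sigma_m[\YB](F)\ge\frac{c}{K_u[\YB]}\,m^{-\alpha}(\log m)^{(d-1)\alpha},\qquad m\ge2.
\]
\end{theorem}

\begin{proof}
The dyadic rectangles of volume $2^{-l}$ cover each point $\nu=\binom{l+d-1}{d-1}$ times, and there are $2^l\nu$ of them. Choose the least $l$ with $2^l\nu\ge4m$. Then $2^l\approx m(\log m)^{1-d}$. By \eqref{eq:LP}, if $c_0>0$ is small enough, the box of
\[
f=c_0\,2^{-\alpha l}\nu^{-1/2}\sum_{\abs I=2^{-l}}u_I
\]
lies in $F$. Delete at most $2m$ of the rectangles, and let $h$ be $\nu^{-1}$ times the sum of the indicator functions of the others. Then $0\le h\le1$ and $\int h\ge1/2$, so $\|h^{1/2}\|_{L_p}\ge1/2$. By \eqref{eq:LP} and unconditionality, $\sigma_{2m}[\UB](f)\gtrsim2^{-\alpha l}$. Now apply Theorem~\ref{thm:main} to $Q(f)$ with $n=2m$.
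\end{proof}

When $\alpha$ is large enough in terms of $p$ and $s$, Temlyakov \cite{Tem} showed that a tensor product basis of wavelet type attains this order. Hence that basis is optimal among all unconditional bases of $L_p$, including the power of the logarithm.

\section{The optimal modulus of continuity}\label{sec:mod}\noindent
Theorem~\ref{thm:scheme} gives continuity for each fixed $m$. In this section we look for a modulus of continuity that does not depend on $m$. We first estimate the modulus of our scheme, and then we show that no other method can improve on it in general.

\begin{theorem}\label{thm:holder}
Let $\XB$ be a $(p,q)$-basis of $\XX$ with $1\le p\le2\le q<\infty$. For every $m\in\NN$, the map $R=R_{m,2m-1}$ satisfies
\[
\norm{R(f)-R(g)}\le40\norm{f-g}^{p/q},\qquad f,g\in B_\XX.
\]
\end{theorem}

\begin{proof}
Put $\delta=\norm{f-g}$, $s=\hs_m(f)$ and $s'=\hs_m(g)$. Then $\abs{s-s'}\le\delta\le2\delta^{p/q}$. By \eqref{eq:leb}, the vectors $r=\abs{f-R(f)}$ and $r'=\abs{g-R(g)}$ satisfy $\norm r\le2s$ and $\norm{r'}\le2s'$. If $ss'=0$, then $\norm{R(f)-R(g)}\le3\delta$. So we assume that $ss'>0$.

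We first bring the two thresholds to the same level. Set $\kappa=s/s'$, $\tau=s^p/m$ and $\tilde r=\kappa r'$. Then
\[
\norm{\tilde r-r'}\le2\delta,\qquad\norm r\le2,\qquad\norm{\tilde r}\le2.
\]
By Lemma~\ref{lem:min} and scaling, $r$ and $\tilde r$ have weights $w,\tilde w\le\tau$ such that $w_i=\tau$ if $r_i<\abs{f_i}$, and $\tilde w_i=\tau$ if $\tilde r_i<\kappa\abs{g_i}$. Let
\[
E=\{i:\abs{f_i}=r_i\le\tilde r_i\}\cup\{i:\kappa\abs{g_i}=\tilde r_i\le r_i\}.
\]
On $E$ we have $\abs{r_i-\tilde r_i}\le\abs{f_i-g_i}+\abs{\tilde r_i-r'_i}$. Hence
\[
\eta:=\norm{S_E(r-\tilde r)}\le3\delta.
\]

To treat the remaining coordinates, write $\phi_a(t)=(t^a-1)/a$. For $v\ge0$, Lemma~\ref{lem:sandwich} and the inequality $t^{p/q}\le1+(p/q)(t-1)$ give
\begin{equation}\label{eq:two}
\sum_iw_i\phi_p(v_i/r_i)\le\frac{\norm v^p-\norm r^p}{p}\le\sum_iw_i\phi_q(v_i/r_i),
\end{equation}
where the second inequality requires $\supp(v)\subset\supp(r)$. The same holds for $\tilde r$ and $\tilde w$. Let $v$ and $\tilde v$ both equal $\min\{r,\tilde r\}$ on $E$, and let them equal $r$ and $\tilde r$, respectively, off $E$. Use \eqref{eq:two} to estimate $(\norm v^p+\norm{\tilde v}^p-\norm r^p-\norm{\tilde r}^p)/p$ from below and from above. This gives
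\begin{equation}\label{eq:four}
\sum_i\tilde w_i\phi_p\Bigl(\frac{v_i}{\tilde r_i}\Bigr)+\sum_iw_i\phi_p\Bigl(\frac{\tilde v_i}{r_i}\Bigr)
\le\sum_iw_i\phi_q\Bigl(\frac{v_i}{r_i}\Bigr)+\sum_i\tilde w_i\phi_q\Bigl(\frac{\tilde v_i}{\tilde r_i}\Bigr),
\end{equation}
and all four series converge absolutely.

Indices with $r_i=\tilde r_i$ contribute nothing, and we omit them from now on. For the others, let $t_i\in[0,1)$ be the ratio of the smaller of $r_i$ and $\tilde r_i$ to the larger. Let $W_i\in\{w_i,\tilde w_i\}$ be the weight attached to the larger.

If $i\notin E$, then $t_i>0$ and the weight attached to the smaller number is $\tau\ge W_i$. Such an index contributes zero to the right side of \eqref{eq:four}. To the left side it contributes
\[
W_i\phi_p(t_i)+\tau\phi_p(1/t_i)\ge W_i\frac{(1-t_i^p)^2}{p\,t_i^p}\ge\frac{W_i}{2}(1-t_i)^2.
\]
An index $i\in E$ contributes $W_i\phi_p(t_i)$ to the left side and $W_i\phi_q(t_i)$ to the right side. For $0\le t\le1$,
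\[
\phi_q(t)-\phi_p(t)=\int_t^1(u^{p-1}-u^{q-1})\,du\le\frac q2(1-t)^2.
\]
Since $p\le2\le q$, we conclude that
\[
\sum_{i\notin E}W_i(1-t_i)^q\le q\sum_{i\in E}W_i(1-t_i)^p\le2q\eta^p.
\]
The last step applies \eqref{eq:low} separately on $\{r>\tilde r\}$ and on $\{r<\tilde r\}$. Applying \eqref{eq:up} on the same two sets, we obtain
\[
\norm{S_{\NN\setminus E}(r-\tilde r)}\le2\bigl(2^{q-p}\cdot2q\,(3\delta)^p\bigr)^{1/q}\le24\,\delta^{p/q}.
\]
Thus $\norm{r-r'}\le5\delta+24\delta^{p/q}$.

It remains to restore the signs. If $a,b\in\FF$, $0\le\alpha\le\abs a$ and $0\le\beta\le\abs b$, then $\abs{\alpha\sgn a-\beta\sgn b}\le\abs{\alpha-\beta}+\abs{a-b}$. Consequently
\[
\norm{R(f)-R(g)}\le2\delta+\norm{r-r'}\le38\,\delta^{p/q}.\qedhere
\]
\end{proof}

Suppose that $\XX$ has type $s$ and cotype $t<\infty$, and let $0<\alpha<s/t$. By renorming and homogeneity, every unconditional basis of $\XX$ then has near-best approximants with $2m$ terms that are $\alpha$-H\"older on $B_\XX$, uniformly in $m$. The next theorem shows that the exponent in Theorem~\ref{thm:holder} is sharp. Its case $q=\infty$ shows that without finite cotype there may be no common modulus at all.

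\begin{theorem}\label{thm:lower}
Let $1\le p<q\le\infty$. There is a Banach space $\XX$ with a $(p,q)$-basis that has the following property. Let $L\in\NN$, and let $\omega$ be a nondecreasing function with $\omega(t)=o(t^{p/q})$ as $t\to0^+$. Then, for some $m\in\NN$, no map $R\colon B_\XX\to\Sigma_{Lm}$ satisfies
\begin{equation}\label{eq:impossible}
\norm{f-R(f)}\le L\sigma_m(f)\quad\text{and}\quad\norm{R(f)-R(g)}\le\omega(\norm{f-g})
\end{equation}
for all $f,g\in B_\XX$.
\end{theorem}

The proof is modelled on adversary arguments for online algorithms. The test vectors follow branches of a tree, and a coordinate matters only if the branch takes a particular turn just after it. A method that is too stable must decide about the coordinate without knowing that turn.

\begin{proof}
\emph{Step 1: a norm on a tree.} Fix integers $k\ge2$ and $d\ge1$. Let $\mathcal T$ be the set of words over $\{1,\dots,k\}$ of length less than $d$. For $u\in\FF^{\mathcal T}$ set $N_v(u)=0$ if $v$ has length $d$. For $v\in\mathcal T$ define recursively
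\[
N_v(u)=\bigl\|\bigl(\,\|(u(v),N_{v1}(u))\|_p,\ N_{v2}(u),\dots,N_{vk}(u)\bigr)\bigr\|_q,
\]
and put $N=N_\emptyset$. Then $N(u)\le\norm u_p$. For a word $\beta$ of length $d$ and $1\le l\le d$ write $\beta^{(l)}=(\beta_1,\dots,\beta_{l-1})$. Following the recursion along $\beta$ gives
\begin{align}
N(u)^p&\ge\sum_{l:\,\beta_l=1}|u(\beta^{(l)})|^p,\qquad u\in\FF^{\mathcal T},\label{eq:T1}\\
N(\chi_{\{\beta^{(l)}:\,\beta_l\ne1\}})&\le d^{1/q}.\label{eq:T2}
\end{align}

\emph{Step 2: the space.} Given $n_1,\dots,n_d\in\NN$, equip $\Omega=\prod_{l=1}^d\{1,\dots,n_l\}$ with the uniform probability. A \emph{cell of level $l$} is a subset of $\Omega$ obtained by fixing the first $l$ coordinates. Let $\mathcal C_l$ be the set of these cells. Each has measure $\pi_l=(n_1\cdots n_l)^{-1}$, with $\pi_0=1$. For $f\in\FF^{\Omega\times\mathcal T}$, $1\le l\le d$ and $c\in\mathcal C_l$ put
\begin{align*}
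a_c(f)^p&=\frac1{\abs c}\sum_{z\in c}\ \sum_{v\text{ of length }l-1}\abs{f(z,v)}^p,\\
\norm f_{(l)}^p&=\sum_{b\in\mathcal C_{l-1}}\pi_{l-1}\Bigl(\frac1{n_l}\sum_{c\in\mathcal C_l,\ c\subset b}a_c(f)^q\Bigr)^{p/q},
\end{align*}
with the usual change when $q=\infty$. Define
\[
\norm f^p=\frac1{\abs\Omega}\sum_{z\in\Omega}N(f(z,\cdot))^p+\frac1d\sum_{l=1}^d\norm f_{(l)}^p.
\]
Then
\begin{equation}\label{eq:sens}
a_c(f)\le(d/\pi_{l-1})^{1/p}\,n_l^{1/q}\norm f,\qquad c\in\mathcal C_l.
\end{equation}
Let $\XX$ be the $\ell_p$-sum of these finite-dimensional spaces over all choices of $k,d,n_1,\dots,n_d$. Its norm is built from the coordinates by weighted $\ell_p$-sums and $\ell_q$-sums, so its unit vectors form a $(p,q)$-basis.

\emph{Step 3: the parameters.} Given $L$ and $\omega$, put $k=4L$. Choose a multiple $d$ of $k$ so large that
\begin{equation}\label{eq:d}
\frac d{4k}>2L\,d^{1-1/p+1/q}+k.
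\end{equation}
Set $D=(d+1)^{1/p}$ and $t_l=(2\pi_l)^{1/p}$. Choose $n_1,\dots,n_d$, in this order, so that
\begin{equation}\label{eq:n}
(d/\pi_{l-1})^{1/p}\,n_l^{1/q}\,D\,\bigl(t_l+\omega(t_l)\bigr)\le\frac14,\qquad1\le l\le d.
\end{equation}
This is possible because, once $n_1,\dots,n_{l-1}$ are fixed, $t_l$ is a constant multiple of $n_l^{-1/p}$. Put $m=2d\abs\Omega/k$, and suppose that $R$ satisfies \eqref{eq:impossible}. After composing with a coordinate projection, we may assume that $R$ takes values in the summand with these parameters.

\emph{Step 4: test vectors.} A \emph{labelling} $\varepsilon$ assigns a letter $\varepsilon(c)\in\{1,\dots,k\}$ to each cell $c$ of positive level. For $z\in\Omega$, let $\beta(z)$ be the word whose $l$th letter is the label of the cell of level $l$ that contains $z$. Let $f_\varepsilon$ be the indicator function of the $d\abs\Omega$ points $(z,\beta(z)^{(l)})$. Then $\norm{f_\varepsilon}\le D$, so we may define
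\[
h_\varepsilon=f_\varepsilon-D\,R(f_\varepsilon/D),\qquad
b_c(\varepsilon)=\frac1{\abs c}\sum_{z\in c}\min\{1,|h_\varepsilon(z,\beta(z)^{(l)})|\}
\]
for $c\in\mathcal C_l$. The function $h_\varepsilon$ equals $1$ at all but at most $Lm=d\abs\Omega/2$ points of $\supp(f_\varepsilon)$. Hence
\begin{equation}\label{eq:mass}
\sum_{l=1}^d\sum_{c\in\mathcal C_l}\pi_l\,b_c(\varepsilon)\ge\frac d2.
\end{equation}

Suppose that $\varepsilon$ and $\varepsilon'$ differ only at one cell $c\in\mathcal C_l$. Then $f_\varepsilon-f_{\varepsilon'}$ is supported on pairs $(z,v)$ with $z\in c$ and $v$ of length at least $l$. So $\norm{f_\varepsilon-f_{\varepsilon'}}_{(j)}^p$ vanishes for $j\le l$ and is at most $2\pi_l$ for $j>l$. It follows that
\[
\norm{f_\varepsilon-f_{\varepsilon'}}^p\le(2d+2)\pi_l=(Dt_l)^p,
\]
and therefore $\norm{h_\varepsilon-h_{\varepsilon'}}\le D(t_l+\omega(t_l))$. For $z\in c$, the word $\beta(z)^{(l)}$ is the same for both labellings. By Jensen's inequality, \eqref{eq:sens} and \eqref{eq:n},
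\begin{equation}\label{eq:blind}
\abs{b_c(\varepsilon)-b_c(\varepsilon')}\le a_c(h_\varepsilon-h_{\varepsilon'})\le\frac14.
\end{equation}

\emph{Step 5: averaging.} Choose the labels independently and uniformly, and set
\[
Y=\sum_{l=1}^d\ \sum_{c\in\mathcal C_l,\ \varepsilon(c)=1}\pi_l\,b_c(\varepsilon),\qquad
Z=\frac1{\abs\Omega}\sum_{z\in\Omega}\abs{\{l:\beta(z)_l=1\}}.
\]
Conditioning on all labels but $\varepsilon(c)$ and using \eqref{eq:blind}, we get
\[
\EE\bigl(b_c\,\chi_{\{\varepsilon(c)=1\}}\bigr)\ge\frac1k\Bigl(\EE\, b_c-\frac14\Bigr).
\]
Together with \eqref{eq:mass}, this gives $\EE\,Y\ge d/(4k)$.

On the other hand, $Y\le d$ always, and $Y\le d^{1-1/p}\norm{h_\varepsilon}$ by \eqref{eq:T1} and H\"older's inequality. The variable $Z$ is an average of binomial variables with parameters $d$ and $1/k$. So it has mean $d/k$ and variance at most $d/k$. By Chebyshev's inequality, the event $Z>2d/k$ has probability at most $k/d$.

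Outside this event, at most $m$ of the points $(z,\beta(z)^{(l)})$ have $\beta(z)_l=1$. Deleting them from $f_\varepsilon$ and using \eqref{eq:T2}, we obtain
\[
\norm{h_\varepsilon}\le L\sigma_m(f_\varepsilon)\le L(d^{p/q}+1)^{1/p}\le2L\,d^{1/q}.
\]
Thus $\EE\,Y\le2L\,d^{1-1/p+1/q}+k$, which contradicts \eqref{eq:d}.
\end{proof}

\section{Isometric estimates without democracy}\label{sec:iso}\noindent
We return to the subject of \cite{AABB}, which is to reach the best $m$-term error with constant one. Isometric inequalities that allow more than $m$ of the largest coefficients to be kept are studied in \cite{BC}. If the retained coordinates are chosen by our scheme instead, then such an inequality holds with no symmetry assumption on the basis.

\begin{theorem}\label{thm:iso}
Let $\XB$ be a $(p,q)$-basis of $\XX$ with $q<\infty$. Let $f\in\XX$, $\tau>0$ and $A=A_\tau(f)$. Then
\[
\norm{f-S_Af}\le\sigma_m(f)\qquad\text{whenever}\qquad\abs A\ge\frac qp\,m.
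\]
Moreover, $T_\tau(f)\to f$ as $\tau\to0^+$.
\end{theorem}

\begin{proof}
Assume that $f\ne0$. Take $r$ and $w$ from Lemma~\ref{lem:min}, and put $\theta=\tau/\norm r^p$. Then $\abs A\theta\le1$. Since $\abs f=r$ off $A$, inequality \eqref{eq:up} gives
\[
\norm{f-S_Af}\le\norm r\,(1-\abs A\theta)^{1/q}.
\]
If $\abs B\le m$, then \eqref{eq:low} gives
\[
\norm{f-S_Bf}^p\ge\sum_{i\notin B}w_i\ge\norm r^p(1-m\theta).
\]
When $\abs A\ge qm/p$, Bernoulli's inequality yields $(1-m\theta)^{q/p}\ge1-\abs A\theta$. This proves the first assertion. The last display also shows that $\norm r^p\le m\tau+\sigma_m(f)^p$ for every $m$, which proves the second.
\end{proof}

After renorming, Theorem~\ref{thm:iso} applies to every unconditional basis of a space of finite cotype. In $L_p$ the norm can be written down.

\begin{corollary}
Let $\XB$ be an unconditional basis of $L_p$, $1<p<\infty$. For the equivalent norm $\|(\sum_i\abs{f_i\xx_i}^2)^{1/2}\|_{L_p}$, we have $\norm{f-S_{A_\tau(f)}f}\le\sigma_m(f)$ whenever $\abs{A_\tau(f)}\ge m\max\{p/2,2/p\}$.
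\end{corollary}

\begin{proof}
The norm is equivalent by Khintchine's inequality. By Minkowski's inequality it makes $\XB$ a $(\min\{p,2\},\max\{p,2\})$-basis.
\end{proof}

This covers the tensor product Haar system in every dimension. It does not contain the result of \cite{AABB} on the univariate Haar system, which needs no extra terms.

\begin{remark}
The factor $q/p$ in Theorem~\ref{thm:iso} is sharp. In $\ell_p^m\oplus_p\ell_q^N$, let $r$ have all coordinates equal to $1$ in the first summand and to $N^{1/p-1/q}$ in the second. Its weight is identically $1$. Obtain $f$ by multiplying $k$ coordinates of the second summand by $1+\epsilon$. The conditions \eqref{eq:KKT} are sufficient for a minimum, by convexity, so $A=A_1(f)$ consists of these $k$ coordinates. We have
\[
\norm{f-S_Af}^p=m+N(1-k/N)^{p/q},\qquad\sigma_m(f)^p\le(1+\epsilon)^pN.
\]
If $k<qm/p$, the first quantity exceeds the second for large $N$ and small $\epsilon$.
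\end{remark}

\section{Open problems}\label{sec:open}\noindent
Continuous methods need extra terms, and our proof of Theorem~\ref{thm:main} inherits them. We do not know whether the theorem itself needs them in general Banach spaces.

\begin{question}
Under the hypotheses of Theorem~\ref{thm:main}, is $\sigma_m[\XB](F)\le C\sigma_m[\YB](F)$ for all $m$, with $C$ depending only on the unconditionality constants?
\end{question}

The construction of Section~\ref{sec:scheme} depends on the lattice structure, so it says nothing about conditional competitors.

\begin{question}
Does Theorem~\ref{thm:main} hold, with $n$ a fixed multiple of $m$ and some other constant, when $\YB$ is only assumed to be quasi-greedy?
\end{question}

Finally, the space in Theorem~\ref{thm:lower} was built for the purpose, and classical spaces may behave better.

\begin{question}
Does every unconditional basis of $L_p$, $1<p<\infty$, admit near-best approximation maps with $O(m)$ terms that are Lipschitz uniformly in $m$?
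\end{question}

\end{document}
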